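\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}[definition]{Remark}
\theoremstyle{plain}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{lemma}[definition]{Lemma}

\newcommand{\eps}{\varepsilon}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\ML}{\mathcal{ML}}
\newcommand{\HH}{\mathbb{H}^2}

\begin{document}

\title{Convex paths in the length-spectrum Teichm\"uller spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X_0$ be a hyperbolic surface of finite or infinite type, with no bound on the lengths of its cuffs. We join any two points of the length spectrum Teichm\"uller space $T_{ls}(X_0)$ by two kinds of paths along which the length of every simple closed curve is convex. A path of the first kind is Lipschitz for the normalized supremum norm and lies in $T_{ls}(X_0)$ except possibly at one time, which can be chosen in advance. Hence the closure of $T_{ls}(X_0)$ in this norm is always connected. A path of the second kind never leaves $T_{ls}(X_0)$, is a geodesic for Thurston's asymmetric distance, and is locally Lipschitz for the length spectrum metric away from its initial point. In particular, any two marked closed hyperbolic surfaces of the same genus are joined by a Thurston geodesic along which all simple length functions are convex. We also show that $T_{ls}(X_0)$ consists of the marked surfaces that admit Lipschitz maps to and from $X_0$.
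\end{abstract}

\maketitle

\section{Introduction}

For two marked hyperbolic structures $X$ and $Y$ on the same surface, put
$$
L(X,Y)=\max\Big\{1,\ \sup_{\beta\in\Sc}\frac{l_\beta(Y)}{l_\beta(X)}\Big\},
$$
where $\Sc$ is the set of essential simple closed curves. We call $\log L$ the \emph{Thurston distance} (cf. \cite{Th}). The \emph{length spectrum Teichm\"uller space} $T_{ls}(X_0)$ is the set of structures at finite distance from $X_0$ for the metric
$$
d_{ls}(X,Y)=\tfrac12\log\max\{L(X,Y),L(Y,X)\}
$$
(cf. \cite{LP}). If $X_0$ has a pants decomposition with cuff lengths bounded above, then the Fenchel-Nielsen coordinates describe $T_{ls}(X_0)$ and show that it is contractible (cf. \cite{ALPS2}, \cite{Sa2}). For a general $X_0$ the space is complete \cite{ALPS1}, and Alessandrini, Liu, Papadopoulos and Su \cite{ALPS2} point out that its connectedness is unknown.

Without coordinates, one needs deformations defined by the hyperbolic geometry itself. \v Sari\'c \cite{Sa1} asked whether earthquake paths join the points of $T_{ls}(X_0)$, and found that an earthquake path can leave the space and return infinitely many times. Lengths are convex along earthquakes \cite{Ke}, so the endpoints bound them from above, but nothing bounds them from below. Thurston's geodesics on finite area surfaces \cite{Th} do come with lower bounds. However, they are concatenations of stretch lines, with a number of pieces that may grow with the topology. Lengths are convex along each piece \cite{The}, but this gives no uniform control on how fast they decrease after a corner.

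We construct paths that have both convexity and lower bounds, on every surface. A family $Z_t$, $0\le t\le1$, of hyperbolic structures is a \emph{convex path} if $t\mapsto l_\beta(Z_t)$ is convex on $[0,1]$ for each $\beta\in\Sc$. Continuity at the two endpoints is not part of this definition.

The map $X\mapsto(l_\beta(X)/l_\beta(X_0))_{\beta\in\Sc}$ embeds $T_{ls}(X_0)$ homeomorphically into $l^\infty$. The induced distance
$$
\|X-Y\|=\sup_{\beta\in\Sc}\frac{|l_\beta(X)-l_\beta(Y)|}{l_\beta(X_0)}
$$
comes from the \emph{normalized supremum norm} (cf. \cite{Sa3}). The closure $\overline{T_{ls}(X_0)}$ in $l^\infty$ is a natural candidate for the augmentation suggested at the end of \cite{Sa1}. Our first result says that a single point of the closure is enough to join any two points of $T_{ls}(X_0)$ (cf. Theorem \ref{thm:paths} and \S\ref{sec:speed}).

\vskip .2cm

\noindent{\bf Theorem 1.} {\it Let $X_0$ be any hyperbolic surface as in \S\ref{sec:fn}, let $X,Y\in T_{ls}(X_0)$ and let $0<s<1$. There is a convex path $Z_t$ from $X$ to $Y$ such that:
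\begin{enumerate}
\item the path is Lipschitz on $[0,1]$ for the normalized supremum norm;
\item $Z_t\in T_{ls}(X_0)$ for every $t\ne s$, and the path is locally Lipschitz for $d_{ls}$ on $[0,1]\setminus\{s\}$.
\end{enumerate}
In particular, $\overline{T_{ls}(X_0)}$ is connected.}

\vskip .2cm

When the exceptional time is moved to an endpoint, the path stays in $T_{ls}(X_0)$ and becomes a geodesic (cf. \S\ref{sec:speed}).

\vskip .2cm

\noindent{\bf Theorem 2.} {\it Let $X,Y\in T_{ls}(X_0)$, and put $K=L(X,Y)$, $K'=L(Y,X)$ and $k_t=1+t(K-1)$. There is a convex path $Z_t$ from $X$ to $Y$ in $T_{ls}(X_0)$ such that, for $0\le t<u\le1$:
\begin{enumerate}
\item $L(Z_t,Z_u)=k_u/k_t$, so that the path is a geodesic for the Thurston distance;
\item $d_{ls}(Z_t,Y)\le d_{ls}(X,Y)$;
\item $d_{ls}(Z_t,Z_u)\le\frac12(KK'-1)\,\dfrac{u-t}{u}$.
\end{enumerate}}

\vskip .2cm

To our knowledge, the existence of convex Thurston geodesics between arbitrary points has not been published even for closed surfaces (cf. Corollary \ref{cor:finite}). Pan and Wolf \cite{PW} select geodesics on closed surfaces by a different principle, using harmonic maps. Our construction also shows that the balls of $d_{ls}$ are convex in a natural sense (cf. Theorem \ref{thm:balls}).

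The Thurston distance keeps its geometric meaning in infinite type. The following is a short consequence of the finite type results of Thurston \cite{Th} and of Gu\'eritaud and Kassel \cite{GK} (cf. \S\ref{sec:lip}).

\vskip .2cm

\noindent{\bf Theorem 3.} {\it For $K\ge1$, we have $L(X,Y)\le K$ if and only if there is a $K$-Lipschitz map $X\to Y$ in the homotopy class of the marking. Hence $Y\in T_{ls}(X_0)$ if and only if there are Lipschitz maps $X_0\to Y$ and $Y\to X_0$ compatible with the markings.}

\vskip .2cm

These results fall short of proving that $T_{ls}(X_0)$ itself is connected. We cannot remove the time $s$ in Theorem 1, and the path of Theorem 2 is not shown to be $d_{ls}$-continuous at $t=0$ (cf. Remark \ref{rem:open}).

The proofs rest on two known facts about compact surfaces. The measured laminations that are stretched the most between two structures do not cross (cf. \cite{Th}, \cite{GK}). In the shear coordinates of a geodesic lamination, all lengths are convex and the lengths of the measures it carries are affine (cf. \cite{Bo}, \cite{BBFS}, \cite{The}, \cite{MV}). The idea of deforming along the most stretched lamination is Thurston's. The new step is to choose these laminations for all times at once, by a fixed point theorem. Each point of a discrete path is required to be a convex midpoint of its two neighbors, with equality on one of its own most stretched laminations. The smallest length ratio is then concave along the path. No constant depends on the topology, so we can pass to infinite surfaces.

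\section{The Fenchel-Nielsen coordinates}
\label{sec:fn}

Let $S$ be a connected oriented surface with a locally finite decomposition into finitely or countably many pairs of pants. Each hole of a pair of pants is an interior cuff, a boundary curve or a puncture. Let $\Sc$ be the set of homotopy classes of simple closed curves that are homotopic neither to a point nor to a puncture. Boundary curves belong to $\Sc$, and we assume $\Sc\neq\emptyset$.

A \emph{hyperbolic structure} $X$ on $S$ is given by a positive length for each interior cuff and boundary curve, and a twist for each interior cuff. Punctures become cusps. Gluing the pants gives a discrete faithful holonomy $\rho_X:\pi_1(S)\to PSL_2(\mathbb R)$. The complete surface $\HH/\rho_X(\pi_1(S))$, also denoted by $X$, consists of the pants together with funnels and half-planes (cf. \cite{BS}). Every marked complete hyperbolic surface with the given cusps arises in this way, and it is determined by the lengths $l_\beta(X)$, $\beta\in\Sc$ (cf. \cite{LP}, \cite{ALPS1}).

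For a compact surface $F$ of negative Euler characteristic, $T(F)$ denotes the space of marked hyperbolic structures with geodesic boundary of arbitrary positive lengths. We define $L$ on $T(F)$ as above, with the boundary curves included in the supremum.

Fix connected finite unions of pants $F_1\subset F_2\subset\cdots$ that exhaust $S$, with $F_n=S$ for all $n$ if $S$ has finite type. We make $F_n$ compact by replacing its punctures with boundary circles, which we call the \emph{opened punctures}.

\begin{lemma}
\label{lem:compact}
{\rm(1)} A closed subset of $T(F)$ is compact if the boundary lengths are constant on it and each simple length function is bounded on it.

{\rm(2)} Let $W_n\in T(F_n)$, for $n$ in an infinite set of indices. Assume that $l_\beta(W_n)$ has a finite limit for each $\beta\in\Sc$, that this limit is positive for the boundary curves of $S$, and that the length of each opened puncture tends to $0$. Then there is a unique hyperbolic structure $W$ on $S$ with $l_\beta(W)=\lim l_\beta(W_n)$ for all $\beta\in\Sc$.
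\end{lemma}

\begin{proof}
An interior cuff $\alpha$ is crossed by a simple closed curve $\beta$ lying in the adjacent pants. An upper bound on $l_\beta$ gives a positive lower bound on $l_\alpha$ by the collar lemma \cite{Bu}. It also bounds the twist along $\alpha$. Indeed, $l_\beta$ tends to infinity with the absolute value of the twist, uniformly when $l_\alpha$ stays in a compact subset of $(0,\infty)$ and the other holes of these pants have bounded lengths. This proves (1).

In (2), a diagonal argument now gives a subsequence along which all Fenchel-Nielsen coordinates converge to those of a structure $W$. Each $l_\beta$ is a continuous function of finitely many coordinates, also when opened punctures shrink to cusps. So $W$ has the required lengths.
\end{proof}

For a structure $X$ on $S$ and $\eps>0$, let $X^{n,\eps}\in T(F_n)$ have the Fenchel-Nielsen coordinates of $X$, with length $\eps$ for every opened puncture.

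\begin{lemma}
\label{lem:approx}
Given finitely many structures on $S$, there are $\eps_n\to0$ such that, for each given structure $X$, the surface $X_n=X^{n,\eps_n}$ satisfies
$$
e^{-1/n}\le\frac{l_\beta(X_n)}{l_\beta(X)}\le e^{1/n}
$$
for all $\beta\in\Sc$ contained in $F_n$. For any two of the given structures,
\begin{equation}
\label{eq:approx}
L(X_n,Y_n)\le e^{2/n}L(X,Y).
\end{equation}
\end{lemma}

\begin{proof}
Fix $n$ and let $\eps$ be small. Remove from $X^{n,\eps}$ the collars of the opened punctures bounded by equidistant curves of length $1$. Remove from the corresponding subsurface of $X$ the cusp neighborhoods bounded by horocycles of length $1$. The two remaining compact surfaces are bi-Lipschitz, compatibly with the markings, with constant tending to $1$ as $\eps\to0$. By the collar lemma, they contain the geodesic representatives of all the curves $\beta$ in question. This proves the first assertion. The opened punctures have the same length in $X_n$ and in $Y_n$, which gives (\ref{eq:approx}).
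\end{proof}

\section{The length spectrum bound and Lipschitz maps}
\label{sec:lip}

Let $F$ be compact. Denote by $\ML(F)$ the space of measured geodesic laminations on $F$, where boundary curves are allowed as leaves. Weighted multicurves are dense in $\ML(F)$, and the length $l_\mu(Z)$ is continuous on $\ML(F)\times T(F)$. For $R\in T(F)$, the set
$$
\ML_R=\{\mu\in\ML(F):l_\mu(R)=1\}
$$
is compact. Therefore
\begin{equation}
\label{eq:m}
m_R(Z):=\frac1{L(Z,R)}=\min\Big\{1,\ \min_{\mu\in\ML_R}l_\mu(Z)\Big\}
\end{equation}
is a continuous function of $Z$. A lower bound on $m_R(Z)$ is a lower bound on all simple lengths on $Z$ in terms of those on $R$.

\begin{definition}
If $m_R(Z)<1$, the set of \emph{most stretched laminations} from $Z$ to $R$ is the nonempty compact set
$$
\Lambda_R(Z)=\{\mu\in\ML_R:l_\mu(Z)=m_R(Z)\}.
$$
\end{definition}

We recall a special case of \cite[Theorem 1.3]{GK}. The \emph{local Lipschitz constant} $\mathrm{Lip}_x(f)$ is the infimum of the Lipschitz constants of $f$ on neighborhoods of $x$. It is upper semicontinuous in $x$.

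\begin{theorem}[Gu\'eritaud-Kassel]
\label{thm:GK}
Let $Z,R\in T(F)$. Among the $(\rho_Z,\rho_R)$-equivariant maps $\HH\to\HH$, the least Lipschitz constant $C$ is attained. If $C>1$, it is attained by a map $f$ for which $\{x:\mathrm{Lip}_x(f)=C\}$ is the lift of a nonempty geodesic lamination $E$ of the compact surface $Z$, and $f$ multiplies all distances on each leaf by $C$.
\end{theorem}

\begin{lemma}
\label{lem:lamination}
Let $Z,R\in T(F)$. There is an $L(Z,R)$-Lipschitz $(\rho_Z,\rho_R)$-equivariant map. If $m_R(Z)<1$, then one geodesic lamination contains the supports of all elements of $\Lambda_R(Z)$.
\end{lemma}

\begin{proof}
Clearly $L(Z,R)\le\max\{1,C\}$. If $C\le1$, then $L(Z,R)=1$ and there is nothing more to prove.

Assume $C>1$, and let $f$ and $E$ be as in Theorem \ref{thm:GK}. The compact lamination $E$ carries a nonzero transverse measure $\mu_0$. On the lift of $Z$, the map $f$ is at bounded distance from a lift of the change of marking. It thus sends each leaf of $E$ onto the corresponding geodesic for $R$, multiplying arclength by $C$. Hence $l_{\mu_0}(R)=C\,l_{\mu_0}(Z)$, and $L(Z,R)=C$.

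For a weighted multicurve $\mu$, realized geodesically on $Z$, we have
$$
l_\mu(R)\le\int\mathrm{Lip}_x(f)\,ds\,d\mu .
$$
The measure $ds\,d\mu$ on $Z$ depends weakly continuously on $\mu$, and the integrand is upper semicontinuous. So the inequality holds for all $\mu\in\ML(F)$. If $\mu\in\Lambda_R(Z)$, the left side equals $C\int ds\,d\mu$. The integrand is at most $C$, and it is smaller than $C$ outside the closed set $E$. Thus the support of $\mu$ lies in $E$.
\end{proof}

\begin{proof}[Proof of Theorem 3]
A $K$-Lipschitz map multiplies lengths by at most $K$. Conversely, assume $L(X,Y)\le K$, and take $X_n$ and $Y_n$ from Lemma \ref{lem:approx}. Normalize their holonomies so that they converge to $\rho_X$ and $\rho_Y$ on each element of $\pi_1(S)=\bigcup_n\pi_1(F_n)$. Lemma \ref{lem:lamination} gives $(\rho_{X_n},\rho_{Y_n})$-equivariant maps $f_n$ with Lipschitz constant at most $e^{2/n}K$.

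Fix $o\in\HH$. For each $g\in\pi_1(S)$, the distance
$$
d\big(f_n(o),\rho_{Y_n}(g)f_n(o)\big)\le e^{2/n}K\,d\big(o,\rho_{X_n}(g)o\big)
$$
stays bounded. An accumulation point of $f_n(o)$ on the circle at infinity would then be fixed by the whole non-elementary group $\rho_Y(\pi_1(S))$. So $f_n(o)$ is bounded. By the Arzel\`a-Ascoli theorem, a subsequence of $f_n$ converges to a $K$-Lipschitz $(\rho_X,\rho_Y)$-equivariant map, which descends to the surfaces.
\end{proof}

\section{Upper bounds on lengths}
\label{sec:upper}

We use the following facts about shear coordinates. The coordinates and statement (1) are due to Thurston \cite{Th} and Bonahon \cite{Bo}. Statement (2) is due to Bestvina, Bromberg, Fujiwara and Souto \cite{BBFS} for laminations with finitely many leaves, and to Th\'eret \cite{The} in general. For another proof see \cite[Propositions 6.2 and 6.3]{MV}.

\begin{theorem}
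\label{thm:shear}
Let $\lambda$ be a maximal geodesic lamination on a closed surface $\Sigma$. The shear cocycle along $\lambda$ is a homeomorphism from $T(\Sigma)$ onto an open convex cone in a finite dimensional vector space. In these coordinates:
\begin{enumerate}
\item $l_\mu$ is linear for each transverse measure $\mu$ on $\lambda$;
\item $l_\mu$ is convex for each $\mu\in\ML(\Sigma)$.
\end{enumerate}
\end{theorem}

\begin{lemma}
\label{lem:coordinates}
Let $\lambda$ be a geodesic lamination on a compact surface $F$. There is a homeomorphism from $T(F)$ onto a convex subset of a finite dimensional vector space in which every $l_\mu$ is convex, and $l_\mu$ is affine whenever $\mu$ is supported in $\lambda\cup\partial F$.
\end{lemma}

\begin{proof}
Enlarge $\lambda\cup\partial F$ to a lamination whose complementary regions are ideal triangles. If $F$ is closed, apply Theorem \ref{thm:shear}. Otherwise, apply it to the double of this lamination on the double $\Sigma$ of $F$.

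Let $\iota$ be the reflection of $\Sigma$. In symmetric Fenchel-Nielsen coordinates, $\iota$ exchanges the two halves and negates the twists along $\partial F$. Its fixed points in $T(\Sigma)$ are therefore exactly the doubles of the points of $T(F)$. In the shear coordinates, $\iota$ permutes the complementary triangles and changes the signs of the shears, so it acts linearly. The doubles thus form the intersection of the convex cone with a linear subspace. Doubling does not change the length of a lamination contained in $F$.
\end{proof}

We call these the \emph{$\lambda$-coordinates} on $T(F)$. The midpoint of two structures depends on $\lambda$, and the next definition allows all choices at once.

\begin{definition}
For $U,V\in T(F)$, let $A(U,V)$ be the set of $W\in T(F)$ such that
\begin{equation}
\label{eq:midpoint}
l_\mu(W)\le\tfrac12\big(l_\mu(U)+l_\mu(V)\big)
\end{equation}
for all $\mu\in\ML(F)$, with equality for the boundary curves. For $\Lambda\subset\ML(F)$, let $A_\Lambda(U,V)$ be the set of $W\in A(U,V)$ for which equality holds in (\ref{eq:midpoint}) for \emph{at least one} $\mu\in\Lambda$.
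\end{definition}

\begin{lemma}
\label{lem:contractible}
Let $\Lambda\subset\ML(F)$ be a nonempty compact set whose elements are all supported in one geodesic lamination $\lambda$. Then $A(U,V)$ and $A_\Lambda(U,V)$ are nonempty, compact and contractible.
\end{lemma}

\begin{proof}
The set $A(U,V)$ is compact by Lemma \ref{lem:compact}(1). The set $A_\Lambda(U,V)$ is closed in it because $\Lambda$ is compact.

Work in the $\lambda$-coordinates, and let $M$ be the midpoint of $U$ and $V$. By Lemma \ref{lem:coordinates}, $A(U,V)$ is convex and contains $M$, and equality holds in (\ref{eq:midpoint}) at $M$ for \emph{every} $\mu\in\Lambda$. Let $W\in A_\Lambda(U,V)$, with equality for $\mu\in\Lambda$. Since $l_\mu$ is affine, equality for $\mu$ holds on the whole segment from $W$ to $M$. So $A_\Lambda(U,V)$ is star-shaped about $M$.
\end{proof}

\section{A lower bound on the lengths}
\label{sec:lower}

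The sets of Lemma \ref{lem:contractible} are star-shaped in coordinates that vary with $\Lambda$. We therefore need a fixed point theorem that does not require convex values. The following is a special case of the theorem of Eilenberg and Montgomery on maps with acyclic values \cite{EM}.

\begin{theorem}[Eilenberg-Montgomery]
\label{thm:EM}
Let $D$ be a nonempty compact convex subset of a Euclidean space. Assign to each $x\in D$ a nonempty compact contractible set $\Psi(x)\subset D$. If the graph of $\Psi$ is closed, then $x\in\Psi(x)$ for some $x\in D$.
\end{theorem}

The next theorem is the main step of the paper.

\begin{theorem}
\label{thm:discrete}
Let $F$ be compact, let $N\ge2$, and let $X,Y,R_1,\dots,R_{N-1}\in T(F)$. There are $W_0=X,W_1,\dots,W_N=Y$ in $T(F)$ such that, for $0<k<N$,
\begin{equation}
\label{eq:convex}
W_k\in A(W_{k-1},W_{k+1})
\end{equation}
and
\begin{equation}
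\label{eq:concave}
m_{R_k}(W_k)\ge\tfrac12\big(m_{R_k}(W_{k-1})+m_{R_k}(W_{k+1})\big).
\end{equation}
\end{theorem}

\begin{proof}
For $0<k<N$, let $D_k$ be the set of $W\in T(F)$ such that
$$
l_\mu(W)\le\Big(1-\frac kN\Big)l_\mu(X)+\frac kN\,l_\mu(Y)
$$
for all $\mu\in\ML(F)$, with equality for the boundary curves. It is compact by Lemma \ref{lem:compact}(1). In any one of the coordinate systems of Lemma \ref{lem:coordinates}, it is convex and contains a point of the segment from $X$ to $Y$. Hence $D=D_1\times\cdots\times D_{N-1}$ is homeomorphic to a nonempty compact convex set.

For $\mathbf W=(W_1,\dots,W_{N-1})\in D$, put $W_0=X$ and $W_N=Y$, and define
$$
\Psi_k(\mathbf W)=
\begin{cases}
A_{\Lambda_{R_k}(W_k)}(W_{k-1},W_{k+1})&\text{if }m_{R_k}(W_k)<1,\\[2pt]
A(W_{k-1},W_{k+1})&\text{if }m_{R_k}(W_k)=1.
\end{cases}
$$
Averaging the bounds satisfied by $W_{k-1}$ and $W_{k+1}$ shows that $\Psi_k(\mathbf W)\subset D_k$. By Lemmas \ref{lem:lamination} and \ref{lem:contractible}, the product $\Psi(\mathbf W)=\prod_k\Psi_k(\mathbf W)$ is a nonempty compact contractible subset of $D$.

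We check that the graph of $\Psi$ is closed. Let $\mathbf W^j\to\mathbf W$, and let $V^j\in\Psi_k(\mathbf W^j)$ converge to $V$. By continuity of length, $V\in A(W_{k-1},W_{k+1})$. This is all that is required if $m_{R_k}(W_k)=1$. If $m_{R_k}(W_k)<1$, then $m_{R_k}(W_k^j)<1$ for large $j$. So there are $\mu_j\in\ML_{R_k}$ with
$$
l_{\mu_j}(W_k^j)=m_{R_k}(W_k^j),\qquad
l_{\mu_j}(V^j)=\tfrac12\big(l_{\mu_j}(W^j_{k-1})+l_{\mu_j}(W^j_{k+1})\big).
$$
A subsequence of $\mu_j$ converges to some $\mu\in\ML_{R_k}$, and both equalities pass to the limit. The first says that $\mu\in\Lambda_{R_k}(W_k)$. The second then says that $V\in\Psi_k(\mathbf W)$.

Theorem \ref{thm:EM} gives $\mathbf W\in\Psi(\mathbf W)$, and (\ref{eq:convex}) follows. If $m_{R_k}(W_k)=1$, then (\ref{eq:concave}) holds because $m_{R_k}\le1$ everywhere. Otherwise there is $\mu\in\Lambda_{R_k}(W_k)$ with
$$
m_{R_k}(W_k)=l_\mu(W_k)=\tfrac12\big(l_\mu(W_{k-1})+l_\mu(W_{k+1})\big).
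$$
Since $\mu\in\ML_{R_k}$, (\ref{eq:m}) gives $l_\mu(W_{k\pm1})\ge m_{R_k}(W_{k\pm1})$. This proves (\ref{eq:concave}).
\end{proof}

\section{Convex paths on an arbitrary surface}
\label{sec:limit}

We now refine the discrete paths and exhaust the surface at the same time. The structures in the next theorem need not be at finite distance from each other, and $1/\infty$ means $0$.

\begin{theorem}
\label{thm:paths}
Let $X$ and $Y$ be hyperbolic structures on $S$.
\begin{enumerate}
\item For each hyperbolic structure $R$ on $S$, there is a convex path $Z_t$ from $X$ to $Y$ such that, for all $t\in[0,1]$ and $\beta\in\Sc$,
\begin{equation}
\label{eq:floor1}
l_\beta(Z_t)\ge\Big(\frac{1-t}{L(X,R)}+\frac t{L(Y,R)}\Big)l_\beta(R).
\end{equation}
\item For each $s\in(0,1)$, there is a convex path $Z_t$ from $X$ to $Y$ such that, for all $t\in[0,1]$ and $\beta\in\Sc$,
\begin{equation}
\label{eq:floor2}
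l_\beta(Z_t)\ge\max\Big\{\frac{s-t}{s}\,l_\beta(X),\ \frac{t-s}{1-s}\,l_\beta(Y)\Big\}.
\end{equation}
\end{enumerate}
\end{theorem}

\begin{proof}
Let $X_n,Y_n\in T(F_n)$ be the approximations of Lemma \ref{lem:approx}. In case (1), include $R$ among the given structures and write $Q_n$ for its approximation. For large $n$, we apply Theorem \ref{thm:discrete} on $F_n$ with $N=n$ and endpoints $X_n,Y_n$, obtaining $W^n_0,\dots,W^n_n$. The references $R_k$ are chosen as follows.

In case (1), take $R_k=Q_n$ for every $k$. By (\ref{eq:concave}), the sequence $k\mapsto m_{Q_n}(W^n_k)$ is concave. Together with (\ref{eq:approx}), this gives
\begin{equation}
\label{eq:d1}
m_{Q_n}(W^n_k)\ge e^{-2/n}\Big(\frac{1-k/n}{L(X,R)}+\frac{k/n}{L(Y,R)}\Big).
\end{equation}

In case (2), let $j=\lfloor sn\rfloor$. Take $R_k=X_n$ for $k\le j$ and $R_k=Y_n$ for $k>j$. The sequence $m_{X_n}(W^n_k)$ is positive, concave for $0\le k\le j$, and equal to $1$ at $k=0$. The sequence $m_{Y_n}(W^n_k)$ is positive, concave for $j\le k\le n$, and equal to $1$ at $k=n$. Hence
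\begin{equation}
\label{eq:d2}
m_{X_n}(W^n_k)\ge\frac{j-k}{j},\qquad m_{Y_n}(W^n_k)\ge\frac{k-j}{n-j}.
\end{equation}
Each inequality holds for all $k$, since its right side is negative outside the range just considered.

In both cases, let $f^n_\beta:[0,1]\to(0,\infty)$ be the piecewise affine function with $f^n_\beta(k/n)=l_\beta(W^n_k)$. It is defined once $F_n$ contains $\beta$, and it is convex by (\ref{eq:convex}). Its values at $0$ and $1$ tend to $l_\beta(X)$ and $l_\beta(Y)$. For fixed $\beta$, the functions $f^n_\beta$ are thus uniformly bounded, and hence uniformly Lipschitz on compact subsets of $(0,1)$. Since $\Sc$ is countable, there is a subsequence along which each $f^n_\beta$ converges to a convex function $f_\beta$, pointwise on $[0,1]$ and locally uniformly on $(0,1)$.

Fix $t\in(0,1)$. Along this subsequence, $l_\beta(W^n_{\lfloor tn\rfloor})\to f_\beta(t)$. Boundary lengths are affine in $k$ by (\ref{eq:convex}). So the opened punctures have length $\eps_n\to0$, and $f_\beta(t)>0$ for the boundary curves of $S$. Lemma \ref{lem:compact}(2) gives a hyperbolic structure $Z_t$ with $l_\beta(Z_t)=f_\beta(t)$. With $Z_0=X$ and $Z_1=Y$, this is a convex path. Finally, (\ref{eq:d1}) and (\ref{eq:d2}) bound the length of each fixed $\beta$ from below, and letting $n\to\infty$ gives (\ref{eq:floor1}) and (\ref{eq:floor2}).
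\end{proof}

\section{Bounding the speed of the paths}
\label{sec:speed}

Convexity turns the lower bounds of Theorem \ref{thm:paths} into bounds on the speed that are uniform in $\beta$.

\begin{proof}[Proof of Theorem 1]
Take the path of Theorem \ref{thm:paths}(2), and write $f(t)=l_\beta(Z_t)$. For $0\le t<u\le1$, convexity and (\ref{eq:floor2}) give
$$
-\frac{f(0)}s\le\frac{f(u)-f(0)}u\le\frac{f(u)-f(t)}{u-t}\le\frac{f(1)-f(t)}{1-t}\le\frac{f(1)}{1-s}.
$$
Choose $B\geq 1$ such that all the ratios $l_\beta(X)/l_\beta(X_0)$ and $l_\beta(Y)/l_\beta(X_0)$ lie in $[1/B,B]$. Then
\begin{equation}
\label{eq:norm}
\|Z_t-Z_u\|\le\frac{B}{\min\{s,1-s\}}\,|t-u|,
\end{equation}
which is (1). Convexity and (\ref{eq:floor2}) also give
\begin{equation}
\label{eq:ratio}
\frac{|t-s|}B\le\frac{l_\beta(Z_t)}{l_\beta(X_0)}\le B.
\end{equation}
So $Z_t\in T_{ls}(X_0)$ for $t\ne s$. The logarithm is Lipschitz on compact subsets of $(0,\infty)$, and therefore (\ref{eq:norm}) and (\ref{eq:ratio}) imply (2).

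By (\ref{eq:norm}), $Z_s$ belongs to $\overline{T_{ls}(X_0)}$. Thus $T_{ls}(X_0)$ lies in a single path component of its closure. This component is dense, so the closure is connected.
\end{proof}

\begin{proof}[Proof of Theorem 2]
Take the path of Theorem \ref{thm:paths}(1) with $R=Y$. Since $(1-t)/K+t=k_t/K$, inequality (\ref{eq:floor1}) reads
\begin{equation}
\label{eq:toY}
l_\beta(Y)\le\frac K{k_t}\,l_\beta(Z_t).
\end{equation}
Convexity gives $l_\beta(Z_t)\le K'l_\beta(Y)$. These two inequalities prove (2), and they show that the path lies in $T_{ls}(X_0)$.

Let $t<u$. Using convexity on $[t,1]$, inequality (\ref{eq:toY}), and the fact that $k_t$ is affine with $k_1=K$, we get
$$
l_\beta(Z_u)\le\frac{1-u}{1-t}\,l_\beta(Z_t)+\frac{u-t}{1-t}\,l_\beta(Y)\le\frac{k_u}{k_t}\,l_\beta(Z_t).
$$
So $L(Z_t,Z_u)\le k_u/k_t$ whenever $t\le u$. It follows that
$$
K\le L(X,Z_t)\,L(Z_t,Z_u)\,L(Z_u,Y)\le k_t\cdot\frac{k_u}{k_t}\cdot\frac K{k_u}=K.
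$$
Equality must hold in each factor, which proves (1).

By (\ref{eq:toY}), $l_\beta(X)\le K'l_\beta(Y)\le KK'l_\beta(Z_u)$. Convexity on $[0,u]$ then gives
$$
l_\beta(Z_t)\le\frac{u-t}u\,l_\beta(X)+\frac tu\,l_\beta(Z_u)\le\Big(1+(KK'-1)\frac{u-t}u\Big)l_\beta(Z_u).
$$
The factor on the right also bounds $L(Z_t,Z_u)=k_u/k_t\le1+(K-1)(u-t)$. Taking logarithms proves (3).
\end{proof}

\section{Conclusions}
\label{sec:concl}

Theorems 1 and 2 limit the way in which $T_{ls}(X_0)$ could fail to be path connected.

\begin{corollary}
Let $P$ and $P'$ be path components of $(T_{ls}(X_0),d_{ls})$.
\begin{enumerate}
\item Some hyperbolic structure on $S$ belongs to the closures of both $P$ and $P'$ in the normalized supremum norm.
\item For every $X\in P$ and $\eps>0$, there is a $(1+\eps)$-Lipschitz map, compatible with the markings, from $X$ to a point of $P'$.
\end{enumerate}
\end{corollary}

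\begin{proof}
Let $X\in P$ and $Y\in P'$. For (1), take $Z_s$ from Theorem 1. For (2), the path of Theorem 2 lies in $P'$ for $t>0$, and $L(X,Z_t)=k_t\to1$ as $t\to0$. Now apply Theorem 3.
\end{proof}

The freedom in the choice of $R$ gives a convexity property of balls, with no loss in the radius.

\begin{theorem}
\label{thm:balls}
Any two points $X,Y$ of a closed ball in $(T_{ls}(X_0),d_{ls})$ are joined by a convex path contained in this ball. The path is locally Lipschitz for $d_{ls}$ on $(0,1)$.
\end{theorem}

\begin{proof}
Let the ball have center $R$ and radius $r$, and take the path of Theorem \ref{thm:paths}(1). The convex functions $l_\beta(Z_t)/l_\beta(R)$ are at most $e^{2r}$ at the endpoints, and hence everywhere. They are at least $e^{-2r}$ by (\ref{eq:floor1}). Convex functions with values in $[e^{-2r},e^{2r}]$ have logarithms that are uniformly Lipschitz on compact subsets of $(0,1)$.
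\end{proof}

On a surface of finite area, convex paths are also continuous at their endpoints.

\begin{corollary}
\label{cor:finite}
In the Teichm\"uller space of a finite area hyperbolic surface, any two points are joined by a continuous geodesic of Thurston's metric along which the length of every simple closed curve is convex in the exponential of the arclength parameter. The closed balls of the length spectrum metric are path connected.
\end{corollary}

\begin{proof}
Let $Z_t$ be a convex path from $X$ to $Y$. It stays in a compact set by the argument of Lemma \ref{lem:compact}. Any limit point $W$ of $Z_t$ as $t\to0$ satisfies $l_\beta(W)\le l_\beta(X)$ for all $\beta\in\Sc$. In finite area this forces $W=X$ \cite[Theorem 3.1]{Th}. The same holds at $t=1$. Both statements now follow from Theorem 2 and Theorem \ref{thm:balls}. For the first, note that the arclength parameter is $\log k_t$.
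\end{proof}

\begin{remark}
\label{rem:open}
The only index at which the proof of Theorem \ref{thm:paths}(2) gives no lower bound is the one where the reference changes from $X$ to $Y$. The laminations most stretched towards $X$ and towards $Y$ may cross there, and then no shear coordinates make both lengths affine. The structure $Z_s$ has no pinched curves and satisfies $L(X_0,Z_s)<\infty$, but we cannot exclude $L(Z_s,X_0)=\infty$. This is the behavior of the surfaces through which the earthquake paths of \cite{Sa1} leave $T_{ls}(X_0)$. If this one surface can always be avoided, then $T_{ls}(X_0)$ is path connected for every $X_0$. We leave that question open.
\end{remark}

\end{document}
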